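\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Subcovers of Hermitian curves\\ which are not Galois quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every odd characteristic, we construct maximal curves of arbitrarily large genus which are covered by a Hermitian curve but are not quotients of any Hermitian curve, or of any Fermat curve, even over the algebraic closure. They are tame quotients of Artin--Schreier curves attached to isotropic subspaces of a trace form.
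\end{abstract}

\section{Introduction}
Let $q$ be a power of an odd prime $p$, and let $\F$ be an algebraic closure of $\F_p$. A curve of genus $g$ over $\F_{q^2}$ is called maximal if it has $q^2+1+2gq$ rational points. Equivalently, the Frobenius endomorphism acts on its first \'etale cohomology group as the scalar $-q$. For an integer $N$ prime to $p$, let $\Phi_N$ be the Fermat curve $X_0^N+X_1^N+X_2^N=0$. The Hermitian curve $H_q:=\Phi_{q+1}$ is maximal over $\F_{q^2}$. By an observation of Serre (\cite{La}), so is every curve covered by $H_q$ over $\F_{q^2}$. This is usually applied to the quotients $H_q/G$ by subgroups $G\subset\Aut(H_q)$, as in \cite{GSX}. A curve isomorphic to such a quotient is said to be Galois covered by $H_q$.

Garcia and Stichtenoth \cite{GS} found a maximal curve which is not Galois covered by $H_q$, and Giulietti and Korchm\'aros \cite{GK} found maximal curves which are not covered by $H_q$ at all. For further families, \cite{DM} and \cite{GMZ} exclude Galois coverings and leave the other coverings undecided. This leads to the following question.
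\begin{quote}
Is every curve of genus at least two which is covered by a Hermitian curve also Galois covered by a Hermitian curve?
\end{quote}
We know of no published answer. A non-Galois covering $H_q\to Y$ does not by itself give one, since $Y$ may be isomorphic to a quotient of $H_q$ in another way, or to a quotient of $H_Q$ for another power $Q$ of $p$. We answer the question in the negative for every odd $p$, excluding all these possibilities at once.

\begin{theorem}\label{main}
Let $r$ be a power of $p$, let $2\le m<n$ be integers, and put $q:=r^{2n+1}$. There exist at least $r^{4m(n-m)}$ curves $Y$ over $\F_{q^2}$, pairwise non-isomorphic over $\F$, with the following properties.
\begin{itemize}
\item[{\rm (1)}] There is a covering $H_q\to Y$ over $\F_{q^2}$ which is a composite of two Galois coverings. In particular, $Y$ is maximal.
\item[{\rm (2)}] The genus of $Y$ is $(r^{2m}-1)/4$, and $\Aut(Y)=\{1\}$.
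\item[{\rm (3)}] For every $N$ prime to $p$ and every finite subgroup $G\subset\Aut(\Phi_N)$, the curves $Y$ and $\Phi_N/G$ are not isomorphic over $\F$.
\end{itemize}
\end{theorem}

The curves have equations of the form
\begin{equation}\label{eqY}
us^r-s=\sum_{j=0}^m a_j\,u^{\frac{r^{2j}-1}{2(r-1)}}\qquad (a_j\in\F_{q^2},\ a_m\ne0).
\end{equation}
The theorem applies to $q=p^h$ whenever the odd part of $h$ is at least $7$. For fixed $r$ and $m=\lfloor n/2\rfloor$, the number of curves grows faster than any power of $q$. We do not treat characteristic two.

The curve \eqref{eqY} is a cyclic quotient of a curve $C_R\colon y^r-y=xR(x)$, where $R$ is an additive polynomial. The curves $C_R$ are studied in \cite{GV} and \cite{BHMSSV}. Coverings of maximal curves of this type by Hermitian curves go back to \c{C}ak\c{c}ak and \"Ozbudak \cite{CO}, and their maximality is approached through factorizations of additive polynomials in \cite{ITT}. Our point is that $C_R$ can be a quotient of $H_q$ and still have a tame automorphism which does not come from $H_q$.

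The paper is arranged as follows. In \S\ref{s2}, we attach curves $C_R$ to isotropic subspaces of $\F_{q^2}$ and write down their coverings by $H_q$. In \S\ref{s3}, we determine the isomorphisms between the curves \eqref{eqY} and count the classes which occur. In \S\ref{s4}, we compare these curves with the quotients $\Phi_N/G$. Groups fixing a rational point of a Hermitian curve are excluded by the genus and a parity argument, and most other groups by the field of moduli.

\subsection*{Notation}
Curves are smooth, projective and geometrically connected. An affine equation stands for the corresponding smooth projective model. We write $\Aut(X)$ for the automorphism group over $\F$. For a power $\rho$ of $p$, we write $X^{(\rho)}$ for the curve obtained by raising the coefficients of $X$ to the $\rho$-th power. A polynomial is called \emph{$\rho$-linear} if it is a linear combination of the monomials $x^{\rho^i}$. The set of its roots in $\F$ is denoted by $\Ker$. Let $\mu_d\subset\F^\times$ be the group of $d$-th roots of unity, and let $v_2$ be the $2$-adic valuation.

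We fix $r=p^f$, $m$, $n$ and $q$ as in Theorem \ref{main}, and put
\[
k:=2n+1,\qquad \kappa:=r^2,\qquad K:=\F_\kappa .
\]
Thus $[\F_{q^2}:K]=k$ is odd. We also fix $c\in K^\times$ with $c^r=-c$. Then $c^q=-c$.

\section{Isotropic subspaces and Artin--Schreier curves}\label{s2}
\subsection{Squares of additive polynomials}
\begin{definition}\label{RF}
Let $\rho\in\{r,\kappa\}$. Let $F(x)=\sum_{i=0}^e b_ix^{\rho^i}\in\F[x]$ with $e\ge1$ and $b_0b_e\neq0$. We put
\[
R_F(x):=\sum_{j=0}^e a_jx^{\rho^j},\qquad
a_j:=\varepsilon_j\sum_{i=0}^{e-j}(c\,b_ib_{i+j})^{\rho^{-i}},
\]
where $\varepsilon_0=1$ and $\varepsilon_j=2$ for $j>0$.
\end{definition}
If $F$ is $\kappa$-linear, both choices of $\rho$ give the same $R_F$. The leading coefficient of $R_F$ is $2cb_0b_e\ne0$. Expanding the square, we obtain
\begin{equation}\label{red}
cF(x)^2=xR_F(x)+\Delta(x)^\rho-\Delta(x),
\end{equation}
where $\Delta$ is a linear combination of monomials $x^{\rho^i+\rho^j}$. If $F$ has coefficients in $\F_{q^2}$, so do $R_F$ and $\Delta$.

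Let $\mathcal R$ be the set of polynomials $R(x)=\sum_{j=0}^m a_jx^{\kappa^j}\in\F[x]$ with $a_m\ne0$. For $R\in\mathcal R$ and $\beta\in\F$, we can write uniquely
\begin{equation}\label{ell}
xR(\beta)+\beta R(x)=\ell_\beta(x)^\kappa-\ell_\beta(x)+E(\beta)x
\end{equation}
with a $\kappa$-linear polynomial $\ell_\beta$ and $E(\beta)\in\F$. Explicitly,
\[
\ell_\beta(x)=\sum_{j=1}^m\sum_{i=0}^{j-1}(a_j\beta)^{\kappa^{i-j}}x^{\kappa^i},\qquad
E(\beta)=R(\beta)+\sum_{j=0}^m(a_j\beta)^{\kappa^{-j}}.
\]
We put
\[
V_R:=\{\beta\in\F\mid E(\beta)=0\},\qquad
\omega_R(\beta,\beta'):=\ell_\beta(\beta')-\ell_{\beta'}(\beta).
\]
The next lemma is a $K$-linear version of \cite[Lemmas 2.6(2) and 4.4]{T}. The pairing comes from the extra-special group of \cite{GV}.

\begin{lemma}\label{symp}
Let $R\in\mathcal R$.
\begin{itemize}
\item[{\rm (1)}] The set $V_R$ is a $K$-vector space of dimension $2m$, and $\omega_R$ is a non-degenerate alternating $K$-bilinear form on it.
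\item[{\rm (2)}] If $R=R_F$ with a $\kappa$-linear polynomial $F$, then $\Ker F$ is a Lagrangian subspace of $V_R$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (1). The function $E(\beta)^{\kappa^m}$ is a $\kappa$-linear polynomial in $\beta$ of degree $\kappa^{2m}$, whose linear coefficient is $a_m\neq 0$. Hence $\dim_KV_R=2m$. By \eqref{ell}, we have $\omega_R^\kappa=\omega_R$ on $V_R\times V_R$. Thus $\omega_R$ takes values in $K$, and it is clearly alternating and $K$-bilinear. For $\beta\ne0$, the function $\omega_R(\beta,\beta')^{\kappa^m}$ is a polynomial in $\beta'$ of degree exactly $\kappa^{2m-1}$. It cannot vanish on all of $V_R$.

We prove (2). The space $\Ker F$ has dimension $m$. Take $\Delta$ as in \eqref{red} with $\rho=\kappa$, and put $\Delta(x,\beta):=\Delta(x+\beta)-\Delta(x)-\Delta(\beta)$. This polynomial is symmetric, and $\kappa$-linear in each variable. For $\beta\in\Ker F$, polarizing \eqref{red} gives
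\[
0=xR(\beta)+\beta R(x)+\Delta(x,\beta)^\kappa-\Delta(x,\beta).
\]
By the uniqueness in \eqref{ell}, we have $E(\beta)=0$ and $\ell_\beta(x)=-\Delta(x,\beta)$. The symmetry of $\Delta(x,\beta)$ shows that $\omega_R$ vanishes on $\Ker F$.
\end{proof}

\subsection{Coverings by the Hermitian curve}
\begin{definition}
For an $\F_r$-subspace $A\subset\F_{q^2}$, let $P_A(x):=\prod_{a\in A}(x-a)$. If $A\neq\F_{q^2}$, we put $F_A:=P_{P_A(\F_{q^2})}$, and let $X_A$ be the curve
\[
y^r-y=cF_A(x)^2 .
\]
For an $r$-linear polynomial $R\neq0$, let $C_R$ be the curve $y^r-y=xR(x)$.
\end{definition}
The polynomial $F_A$ is $r$-linear and separable of degree $q^2/|A|$, and its roots lie in $\F_{q^2}$. It is $\kappa$-linear if $A$ is a $K$-subspace. By \eqref{red}, the curve $X_A$ is isomorphic over $\F_{q^2}$ to $C_{R_{F_A}}$, compatibly with the function $x$.

\begin{lemma}\label{FA}
\begin{itemize}
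\item[{\rm (1)}] We have $F_A(\F_{q^2})=A$.
\item[{\rm (2)}] If $A\subset A'\subsetneq\F_{q^2}$, then $F_A=F_{A'}\circ P$ with $P:=P_{P_A(A')}$.
\end{itemize}
\end{lemma}
\begin{proof}
Comparing roots, we have $F_A\circ P_A=x^{q^2}-x$. The right hand side commutes with $P_A$ under composition. Hence $P_A\circ F_A=x^{q^2}-x$, and $F_A(\F_{q^2})\subset A$. Both sets have $q^2/\deg F_A$ elements, which gives (1).

Comparing roots again, we have $P_{A'}=P\circ P_A$. Hence $F_{A'}\circ P\circ P_A=F_A\circ P_A$, which gives (2).
\end{proof}

Let $\mathcal W$ be the set of $m$-dimensional $K$-subspaces of $\F_{q^2}$ which are totally isotropic for the non-degenerate symmetric form
\[
b(z,z'):=\Tr_{\F_{q^2}/K}(zz').
\]
For $W\in\mathcal W$, we put
\[
R_W:=R_{F_{W^\perp}}.
\]
Since $F_{W^\perp}$ is $\kappa$-linear of degree $\kappa^m$, we have $R_W\in\mathcal R\cap\F_{q^2}[x]$.

\begin{proposition}\label{cover}
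For $W\in\mathcal W$, there is a Galois covering $H_q\to C_{R_W}$ over $\F_{q^2}$.
\end{proposition}
\begin{proof}
Consider the form $B(z,z'):=\Tr_{\F_{q^2}/\F_r}(czz')$ on the $2k$-dimensional $\F_r$-space $\F_{q^2}$. Since $W$ is a $K$-subspace, its orthogonal spaces for $b$ and for $B$ coincide. By $c^q=-c$, the $k$-dimensional subspace $\F_q$ is totally isotropic for $B$. By Witt's theorem, $W$ is contained in a $k$-dimensional $\F_r$-subspace $\Lambda$ which is totally isotropic for $B$. Then $\Lambda\subset W^\perp$.

The polynomial $F_\Lambda$ has degree $q$. Write $R_{F_\Lambda}(x)=\sum_{j=0}^ka_jx^{r^j}$. By \eqref{red} and Lemma \ref{FA}(1), we have
\[
\Tr_{\F_{q^2}/\F_r}\bigl(xR_{F_\Lambda}(x)\bigr)=B\bigl(F_\Lambda(x),F_\Lambda(x)\bigr)=0
\qquad(x\in\F_{q^2}).
\]
We write the left hand side as a linear combination of the monomials $x^{r^i+r^j}$ with $0\le i\le j<2k$. These have distinct degrees less than $q^2$, so all the coefficients vanish. The coefficient of $x^{1+r^j}$ is $a_j$ for $j<k$, and $a_k+a_k^q$ for $j=k$. Hence $X_\Lambda$ is isomorphic to
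\[
y^r-y=a_kx^{q+1},\qquad a_k^q=-a_k\ne0 .
\]
This curve is covered by the model $z^q+z=x^{q+1}$ of $H_q$, through $y=-\sum_{i=0}^{k-1}(a_kz)^{r^i}$.

By Lemma \ref{FA}(2), we have a covering $X_\Lambda\to X_{W^\perp}$ given by $(x,y)\mapsto(P(x),y)$, where $\Ker P\subset\F_{q^2}$. Every translation of $x$ by an element of $\F_{q^2}$ lifts to $q$ automorphisms of $H_q$ defined over $\F_{q^2}$. Hence $H_q$ is Galois over the line with coordinate $P(x)$, and therefore over $X_{W^\perp}\simeq C_{R_W}$.
\end{proof}

\begin{remark}
Since $k$ is odd, $\Lambda$ is never a $K$-subspace. Hence the symmetry of $W$ under $\mu_{2(r-1)}\subset K^\times$ is not shared by $\Lambda$. This is the symmetry by which we divide in the next section.
\end{remark}

\section{Tame quotients}\label{s3}
\subsection{Isomorphisms}
Put $d_j:=(\kappa^j+1)/2$. These integers are odd, prime to $p$ and congruent to $1$ modulo $r-1$. For $R(x)=\sum_{j=0}^ma_jx^{\kappa^j}\in\mathcal R$ and $\lambda\in\F^\times$, we put
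\[
\phi_R(w):=\sum_{j=0}^ma_jw^{d_j},\qquad
(\lambda*R)(x):=\sum_{j=0}^m\lambda^{d_j}a_jx^{\kappa^j}.
\]
Then $xR(x)=\phi_R(x^2)$, and $\phi_R(\alpha w)=\alpha\phi_R(w)$ for $\alpha\in\F_r$. By Definition \ref{RF}, we have
\begin{equation}\label{scale}
R_{F(\xi x)}=\xi^2*R_F\qquad(\xi\in\F^\times)
\end{equation}
for any separable $\kappa$-linear polynomial $F$ of degree $\kappa^m$.

\begin{definition}
For $R\in\mathcal R$, let $D_R$ be the curve $y^r-y=\phi_R(w)$. The group $\F_r\rtimes\F_r^\times$ acts on $D_R$ by $(w,y)\mapsto(\alpha w,\alpha y+\gamma)$. We put $Y_R:=D_R/\F_r^\times$.
\end{definition}
With $u:=w^{r-1}$ and $s:=y/w$, the curve $Y_R$ is given by \eqref{eqY}. It is also the quotient of $C_R$ by $\mu_{2(r-1)}$, acting by $(x,y)\mapsto(\zeta x,\zeta^2y)$.

The subgroup $\F_r^\times\subset\F_r\rtimes\F_r^\times$ is maximal, self-normalizing and has trivial core. Hence the extension $\F(Y_R)/\F(u)$ of degree $r$ has no proper intermediate field and no non-trivial automorphism, and its Galois closure is $\F(D_R)$.

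\begin{lemma}\label{pencil}
Let $R\in\mathcal R$.
\begin{itemize}
\item[{\rm (1)}] The genus of $Y_R$ is $(\kappa^m-1)/4$.
\item[{\rm (2)}] Every rational subfield of $\F(Y_R)$ of index at most $r^m$ is contained in $\F(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
The genus of $D_R$ is $(r-1)(d_m-1)/2$. The group $\F_r^\times$ fixes $(0,0)$ and the point at infinity, and acts freely elsewhere. By the Riemann--Hurwitz formula, $g(D_R)=(r-1)g(Y_R)$. This gives (1).

Let $\F(v)$ be a subfield of index at most $r^m$, and assume $v\notin\F(u)$. Then $\F(Y_R)=\F(u,v)$. Riemann's inequality (\cite[Corollary 3.11.4]{St}) gives $g(Y_R)\le(r-1)(r^m-1)$. By (1), this means $r^m+1\le4(r-1)$, which is false for $m\ge2$.
\end{proof}

\begin{lemma}\label{iso}
Let $R,R'\in\mathcal R$.
\begin{itemize}
\item[{\rm (1)}] The curves $Y_R$ and $Y_{R'}$ are isomorphic over $\F$ if and only if $R=\lambda*R'$ for some $\lambda\in\F^\times$.
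\item[{\rm (2)}] An automorphism of $Y_R$ multiplies $u$ by an element of $\mu_{d_m}$, and is determined by this element.
\end{itemize}
\end{lemma}
\begin{proof}
If $R=\lambda*R'$, the substitution $w'=\lambda w$ gives an isomorphism.

Conversely, let $\iota\colon\F(Y_{R'})\to\F(Y_R)$ be an isomorphism over $\F$. By Lemma \ref{pencil}(2), it maps $\F(u')$ onto $\F(u)$. Hence it extends to an isomorphism $\F(D_{R'})\to\F(D_R)$ of the Galois closures. The extension maps $\F(w')$ onto $\F(w)$, since these are the fixed fields of the Sylow $p$-subgroups. The point $w=\infty$ is the only branch point of $D_R$ over the $w$-line, and $w=0$ is the only other point of the $w$-line which is ramified over the $u$-line. Hence $\iota(w')=\lambda w$ with $\lambda\in\F^\times$.

By Artin--Schreier theory, the spaces $\F_r\phi_R(w)$ and $\F_r\phi_{R'}(\lambda w)$ have the same image in $\F(w)/\{z^p-z\mid z\in\F(w)\}$. All the exponents $d_j$ are prime to $p$, so the two spaces are equal. Thus $\phi_{R'}(\lambda w)=\alpha\phi_R(w)=\phi_R(\alpha w)$ for some $\alpha\in\F_r^\times$. Replacing $\lambda$ by $\lambda/\alpha$, we obtain
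\[
R=\lambda*R',\qquad \iota(u')=\lambda^{r-1}u .
\]
This proves (1). If $R=R'$, then $\lambda^{d_m}=1$. Since $\F(Y_R)/\F(u)$ has no non-trivial automorphism, we obtain (2).
\end{proof}

\subsection{Maximal members}
For $W\in\mathcal W$, we put $Y_W:=Y_{R_W}$. By Proposition \ref{cover}, we have Galois coverings
\begin{equation}\label{two}
H_q\to C_{R_W}\to Y_W
\end{equation}
over $\F_{q^2}$. In particular, $Y_W$ is maximal over $\F_{q^2}$.

\begin{lemma}\label{rigid}
Let $W\in\mathcal W$.
\begin{itemize}
\item[{\rm (1)}] We have $\Aut(Y_W)=\{1\}$.
\item[{\rm (2)}] If $Y_W$ is isomorphic over $\F$ to a maximal curve over $\F_{p^{2h}}$, then $v_2(h)=v_2(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (1). The Frobenius endomorphism over $\F_{q^2}$ acts on the first cohomology group of $Y_W$ as a scalar. Hence an automorphism and its Frobenius conjugate act on this group in the same way. The action of $\Aut(Y_W)$ is faithful, because the genus is at least two. Thus every automorphism is defined over $\F_{q^2}$, as is well known (see \cite{GSY}).

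By Lemma \ref{iso}(2), it remains to see that $d_m$ is prime to $q^2-1=\kappa^k-1$. A prime divisor of $d_m$ is odd and divides $\kappa^m+1$. Hence $\kappa$ has even order modulo this prime. Since $k$ is odd, the prime does not divide $\kappa^k-1$.

We prove (2). Let $e$ be the least common multiple of $h$ and $fk$. By (1), the isomorphism is unique, so it is defined over $\F_{p^{2e}}$. Comparing the Frobenius endomorphisms over this field, we have $(-1)^{e/h}p^e=(-1)^{e/(fk)}p^e$. The integers $e/h$ and $e/(fk)$ are coprime, so both are odd. Hence $v_2(h)=v_2(fk)=v_2(f)$.
\end{proof}

\begin{proposition}\label{count}
The curves $Y_W$ such that $Y_W^{(p^2)}\not\simeq Y_W$ over $\F$ form at least $\kappa^{2m(n-m)}$ isomorphism classes over $\F$.
\end{proposition}
\begin{proof}
We first bound the number of $W\in\mathcal W$ such that $Y_W\simeq Y_R$ for a given $R\in\mathcal R$. For each such $W$, Lemma \ref{iso}(1) allows us to choose $\xi\in\F^\times$ with $R=\xi^2*R_W$. By \eqref{scale} and Lemma \ref{symp}(2), the space $\xi^{-1}\Ker F_{W^\perp}$ is Lagrangian in $V_R$.

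Assume that $(W,\xi)$ and $(W',\xi')$ give the same Lagrangian subspace. The kernels of $F_{W^\perp}$ and $F_{W'^\perp}$ are non-zero and lie in $\F_{q^2}$, so $\xi'/\xi\in\F_{q^2}$. Moreover,
\[
F_{W'^\perp}(\xi'x)=\nu F_{W^\perp}(\xi x)
\]
for some $\nu\in\F^\times$. Both $F_{W'^\perp}(\xi'x)$ and $F_{W^\perp}(\xi x)$ give $R$ in Definition \ref{RF}. Comparing the leading coefficient $2cb_0b_m$, we obtain $\nu^2=1$. Hence $F_{W'^\perp}(\F_{q^2})=F_{W^\perp}(\F_{q^2})$, and $W'=W$ by Lemma \ref{FA}(1).

Thus the number of $W$ in one isomorphism class is at most the number of Lagrangian subspaces of $V_R$, which is $\prod_{i=1}^m(\kappa^i+1)$. On the other hand, the standard count of totally isotropic subspaces in a quadratic space of dimension $2n+1$ gives
\[
|\mathcal W|=\prod_{i=1}^m\frac{\kappa^{2(n-i+1)}-1}{\kappa^i-1}.
\]
Hence the number of isomorphism classes of the curves $Y_W$ is at least
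\[
\prod_{i=1}^m\frac{\kappa^{2(n-i+1)}-1}{\kappa^{2i}-1}.
\]
This Gaussian binomial coefficient is a polynomial in $\kappa^2$ of degree $m(n-m)$, all of whose coefficients are positive integers. Since $2m(n-m)-2\ge m$, it is at least $\kappa^{2m(n-m)}+\kappa^m$.

It remains to show that at most $\kappa^m$ classes satisfy $Y_R^{(p^2)}\simeq Y_R$. For such a class we have $Y_R^{(\kappa)}\simeq Y_R$. By Lemma \ref{iso}(1), there is $\lambda\in\F^\times$ such that $a_j^\kappa=\lambda^{d_j}a_j$ for all $j$. If $\eta^{\kappa-1}=\lambda^{-1}$, then $\eta*R\in K[x]$. The set $\mathcal R\cap K[x]$ has $(\kappa-1)\kappa^m$ elements. The group $K^\times$ acts freely on it through $*$, because $d_m$ is prime to $\kappa-1$. This gives the required bound.
\end{proof}

\section{Quotients of Fermat curves}\label{s4}
Let $\varphi$ be the automorphism of $\PGL_3(\F)$ which raises the matrix entries to the $p^2$-th power. If a plane curve $X$ is defined over $\F_p$ and is stable under a finite subgroup $G\subset\PGL_3(\F)$, then
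\begin{equation}\label{twist}
(X/G)^{(p^2)}\simeq X/\varphi(G).
\end{equation}
We use the following known facts.
\begin{itemize}
\item[(A)] If $N\ge4$ and $N-1$ is not a power of $p$, then $\Aut(\Phi_N)$ is generated by its diagonal elements and the permutations of the coordinates (\cite{Le}).
\item[(B)] Let $Q$ be a power of $p$. Then $\Aut(H_Q)=\mathrm{PGU}_3(Q)$. This is the group of fixed points of $\sigma\colon a\mapsto{}^t(a^{(Q)})^{-1}$ on $\PGL_3(\F)$. It commutes with the Hermitian polarity, and its orbits on $\mathbb P^2(\F_{Q^2})$ are $H_Q(\F_{Q^2})$ and its complement (\cite{Le}, \cite{HKT}).
\item[(C)] Every finite primitive subgroup of $\PGL_3(\F)$ is conjugate to one of the following (\cite{Mi}, \cite{Bl}):
\begin{itemize}
\item[--] $\mathrm{PSL}_3$, $\PGL_3$, $\mathrm{PSU}_3$ or $\mathrm{PGU}_3$ over a finite field, in standard form;
\item[--] $\mathrm{PSL}_2$ or $\PGL_2$ over a finite field, acting on the standard conic;
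\item[--] a Hessian group of order $36$, $72$ or $216$, or $A_5$, $A_6$, $\mathrm{PSL}_2(7)$, or (for $p=5$) $A_6.2$ or $A_7$, each taken inside $\PGL_3(\F_{p^2})$.
\end{itemize}
In particular, it is conjugate to a $\varphi$-stable subgroup.
\end{itemize}

\subsection{Groups without a rational fixed point}
\begin{lemma}\label{mono}
Let $X\subset\mathbb P^2$ be a smooth curve of degree at least $4$ over $\F_p$. Let $T$ and $S$ be the groups of diagonal elements and of permutation matrices in $\PGL_3(\F)$ which preserve $X$, respectively. For every subgroup $G\subset T\rtimes S$, we have $(X/G)^{(p^2)}\simeq X/G$ over $\F$.
\end{lemma}
\begin{proof}
The group $T$ is finite, abelian and of order prime to $p$. The map $\varphi$ acts on $T$ as the $p^2$-th power map and on $S$ trivially. Let $D:=G\cap T$, and let $S_0$ be the image of $G$ in $S$. Then $G$ is given by a cocycle $z\colon S_0\to T/D$, and $\varphi(G)$ is given by $z^{p^2}$. The group $H^1(S_0,T/D)$ is killed by $6$ and has order prime to $p$. Hence it is killed by $p^2-1$. Thus $\varphi(G)$ is conjugate to $G$ under $T$, and we conclude by \eqref{twist}.
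\end{proof}

\begin{proposition}\label{nofix}
Let $Q$ be a power of $p$. Assume that $G\subset\Aut(H_Q)$ fixes no point of $\mathbb P^2(\F_{Q^2})$. Then $(H_Q/G)^{(p^2)}\simeq H_Q/G$ over $\F$.
\end{proposition}
\begin{proof}
First, assume that $G$ is primitive in $\PGL_3(\F)$. Its centralizer is trivial. Indeed, $G$ permutes the eigenspaces of a matrix representing a centralizing element, and primitivity forces this matrix to be scalar. By (C), we have $\varphi(G)=aGa^{-1}$ for some $a\in\PGL_3(\F)$. Both $G$ and $\varphi(G)$ are fixed pointwise by $\sigma$, so $a^{-1}\sigma(a)$ centralizes $G$. Hence $a\in\Aut(H_Q)$, and the assertion follows from \eqref{twist}.

Next, assume that $G$ is not primitive. We claim that $G$ has a diagonalizable normal subgroup $D$ whose inverse image in $\mathrm{GL}_3(\F)$ acts by three distinct characters.

If $G$ is irreducible, it permutes the vertices of a triangle transitively. Let $D$ be the kernel of this action. An irreducible subgroup has at least $9$ elements, so $D\ne\{1\}$. If two of the three characters were equal, all three would be equal by transitivity. Hence they are distinct.

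If $G$ is reducible, then by the polarity it fixes a point of $\mathbb P^2(\F)$, and hence all the conjugates of this point over $\F_{Q^2}$. Their span is defined over $\F_{Q^2}$. By the assumption it is not a point. It is not a line either, since $G$ would fix the pole of that line. Thus $G$ is diagonalizable, and it is non-trivial. If two of its characters were equal, it would have a unique isolated fixed point, which would be $\F_{Q^2}$-rational. Hence we can take $D=G$. This proves the claim.

Choose coordinates over $\F$ on which the inverse image of $D$ acts by distinct characters $\chi_0,\chi_1,\chi_2$. Then $G$ consists of monomial matrices, and $H_Q$ has an equation $\sum_{i,j} h_{ij}X_iX_j^Q=0$ with $\det(h_{ij})\ne0$. The character $\chi_i\chi_j^Q$ is the same for all $(i,j)$ with $h_{ij}\ne0$. Hence $(h_{ij})$ is a monomial matrix. Let $\tau$ be the permutation such that $h_{i,\tau(i)}\ne0$. The endomorphism $(t_i)\mapsto(t_it_{\tau(i)}^Q)$ of $(\F^\times)^3$ is surjective, since the determinant of its exponent matrix is congruent to $1$ modulo $p$. After rescaling the coordinates, the equation therefore becomes
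\[
\sum_{i=0}^2X_iX_{\tau(i)}^Q=0 .
\]
The permutation underlying an element of $G$ permutes these three monomials, so it preserves the equation. Hence Lemma \ref{mono} applies.
\end{proof}

\subsection{Groups with a rational fixed point}
Let $Q=p^h$. We use the model $y^Q+y=x^{Q+1}$ of $H_Q$, and put $Z:=\{b\in\F\mid b^Q+b=0\}$. The stabilizer of the point at infinity is $U\rtimes\F_{Q^2}^\times$, where $U=\F_{Q^2}\times Z$ as a set. The elements $(a,b)\in U$ and $t\in\F_{Q^2}^\times$ act by
\[
(x,y)\mapsto\bigl(x+a,\ y+a^Qx+\tfrac12a^{Q+1}+b\bigr),\qquad
(x,y)\mapsto(tx,\ t^{Q+1}y).
\]
We have
\begin{equation}\label{law}
\begin{aligned}
(a,b)(a',b')&=\bigl(a+a',\ b+b'+\tfrac12(a^Qa'-aa'^Q)\bigr),\\
t(a,b)t^{-1}&=(ta,\ t^{Q+1}b).
\end{aligned}
\end{equation}
Up to conjugation, a subgroup of the stabilizer has the form $G=U_0\rtimes\mu_l$ with $U_0\subset U$ and $l\mid Q^2-1$. Let $A_0$ be the image of $U_0$ in $\F_{Q^2}$, and let $Z_0:=U_0\cap Z$. We put
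\[
\alpha:=Q/|Z_0|,\qquad \beta:=Q/|A_0|,\qquad d:=\gcd(l,Q+1).
\]
By \cite[Theorem 4.4]{GSX},
\begin{equation}\label{gsx}
2g(H_Q/G)=\frac{(\alpha-1)(\beta+1-d)}{l}.
\end{equation}

\begin{proposition}\label{fix}
Let $W\in\mathcal W$. Assume that $G\subset\Aut(H_Q)$ fixes a point of $\mathbb P^2(\F_{Q^2})$. Then $H_Q/G$ is not isomorphic to $Y_W$ over $\F$.
\end{proposition}
\begin{proof}
Assume $H_Q/G\simeq Y_W$. The normalizer of $G$ in $\Aut(H_Q)$ acts on $H_Q/G$ with kernel $G$. By Lemma \ref{rigid}(1), the group $G$ is its own normalizer. Since $H_Q/G$ is maximal over $\F_{Q^2}$, Lemma \ref{rigid}(2) gives
\begin{equation}\label{parity}
v_2(h)=v_2(f).
\end{equation}

Suppose that the fixed point is not on $H_Q$. By (B), we may take it to be $(0:0:1)$ in the Fermat model. The elements $\mathrm{diag}(1,1,\zeta)$ with $\zeta\in\mu_{Q+1}$ are central in its stabilizer, so they belong to $G$. The quotient of $H_Q$ by these elements is rational. This is a contradiction.

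Hence we may assume $G=U_0\rtimes\mu_l$ as above. By \eqref{gsx} and Lemma \ref{pencil}(1), we have
\begin{equation}\label{dio}
2(\alpha-1)(\beta+1-d)=l(\kappa^m-1).
\end{equation}
The right hand side is a positive integer prime to $p$. In particular, $\alpha>1$ and $\beta>d-1$.

\medskip
\emph{Step 1. We have $d>1$.}
If $d=1$, then $l$ is odd, and \eqref{dio} forces $\beta=1$. Hence $(\kappa^m-1)/2$ divides $\alpha-1$. The greatest common divisor of $\alpha-1$ and $\kappa^m-1$ has the form $p^j-1$ and is at least $(\kappa^m-1)/2$. Thus it equals $\kappa^m-1$. Then \eqref{dio} shows that $l$ is even, a contradiction.

\medskip
\emph{Step 2. We determine $\mu_l$.}
By \eqref{law}, the commutator of $(a,b)$ and $(a',b')$ is $(0,a^Qa'-aa'^Q)$. Since $p$ is odd, it follows that $U_0$ is an additive subgroup of $\F_{Q^2}\times Z$. The sum of the $\mu_d$-conjugates of $(a,b)$ is $(0,db)$, because $d>1$. Hence $U_0=A_0\times Z_0$ as a set.

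Let $L:=\F_p(\mu_l)$, and let $L_0\subset L\cap\F_Q$ be the field generated by the elements $t^{Q+1}$ with $t\in\mu_l$. By \eqref{law}, $A_0$ is an $L$-vector space and $Z_0$ is an $L_0$-vector space. Hence every $t\in L^\times$ with $t^{Q+1}\in L_0$ normalizes $G$. We obtain
\begin{equation}\label{mul}
\mu_l=\{t\in L^\times\mid t^{Q+1}\in L_0\}.
\end{equation}
We also note that $p\mid\beta$, since $\beta>d-1\ge1$.

\medskip
\emph{Step 3. We have $L\subset\F_Q$ and $[L:L_0]=2$.}
Assume $L\not\subset\F_Q$, and put $\nu:=|L\cap\F_Q|$. Then $|L|=\nu^2$, and $t^Q=t^\nu$ for $t\in L$. By \eqref{mul}, we have $d=\nu+1$. Hence $\beta+1-d=\beta-\nu$ is divisible by $p$, contrary to \eqref{dio}.

Thus $L\subset\F_Q$ and $t^{Q+1}=t^2$ on $L$. It follows that $d=2$ and $[L:L_0]\le2$. Put $\lambda:=|L_0|$. Reducing \eqref{dio} modulo $p$, we obtain $l\equiv-2\pmod p$. If $L=L_0$, then \eqref{mul} gives $l=\lambda-1$, which is impossible. Hence $[L:L_0]=2$ and $l=2(\lambda-1)$.

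\medskip
\emph{Step 4. We have $\lambda=r$.}
Now \eqref{dio} reads
\[
\frac{\alpha-1}{\lambda-1}\,(\beta-1)=\kappa^m-1 .
\]
Here $\alpha>1$ is a power of $\lambda$, and $\beta>1$ is a power of $\lambda^2$. Since $\kappa^m\ge\beta$, the right hand side is congruent to $-1$ modulo $\lambda^2$. If $\alpha>\lambda$, the left hand side is congruent to $-1-\lambda$. Therefore $\alpha=\lambda$ and $\beta=\kappa^m$. In particular, $\lambda\le r^m$.

The curve $H_Q/ZG$ is rational, because $H_Q/Z$ is the $x$-line. The covering $H_Q/G\to H_Q/ZG$ has degree $|Z/Z_0|=\lambda$. The group $\mu_l$ acts on $Z/Z_0$ through all of $L_0^\times$, so $G$ is a maximal subgroup of $ZG$. Hence this covering has no proper intermediate curve. By Lemma \ref{pencil}(2), the function field of $H_Q/ZG$ is contained in $\F(u)$, so it equals $\F(u)$. Thus $\lambda=r$.

\medskip
By Steps 3 and 4, we have $\F_{r^2}=L\subset\F_Q$, that is, $2f\mid h$. This contradicts \eqref{parity}.
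\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{count}, we can choose $\kappa^{2m(n-m)}=r^{4m(n-m)}$ curves $Y=Y_W$, pairwise non-isomorphic over $\F$, such that
\begin{equation}\label{moduli}
Y^{(p^2)}\not\simeq Y\quad\text{over }\F .
\end{equation}
Property (1) is \eqref{two}. Property (2) follows from Lemmas \ref{pencil}(1) and \ref{rigid}(1).

We prove (3). Assume $Y\simeq\Phi_N/G$. Since $Y$ has genus at least two, we have $N\ge4$. If $N-1$ is not a power of $p$, then (A) and Lemma \ref{mono} contradict \eqref{moduli}. Hence $\Phi_N=H_Q$ for a power $Q$ of $p$. By Proposition \ref{nofix} and \eqref{moduli}, the group $G$ fixes a point of $\mathbb P^2(\F_{Q^2})$. This contradicts Proposition \ref{fix}.
\end{proof}

\begin{example}
Let $r=3$, $m=2$ and $n=3$. There are at least $6561$ geometrically distinct trigonal curves
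\[
us^3-s=a_0+a_1u^2+a_2u^{20}
\]
of genus $20$ over $\F_{3^{14}}$ which are covered by $H_{3^7}$ and are not quotients of any Hermitian curve.
\end{example}

\end{document}
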